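\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ir}{Ir}
\newcommand{\chif}{\bar{\chi}_f}
\newcommand{\sq}{\sqsubseteq}

\begin{document}

\title{Graph Information Ratio via Two Extremal Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main results of Wang and Shayevitz on the
information ratio $\Ir(H/G)$ of two graphs: the lower and upper bounds, the
laws for strong products and disjoint unions, and the metric structure. The
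proof rests on one elementary lemma. The information ratio is the minimum of
$f(H)/f(G)$ over monotone functions $f$ that scale linearly under strong powers,
and there are two explicit minimizers, one superadditive and one subadditive.
Each result then takes a few lines, with no entropy estimates and no duality
theorem. We also show that the metric is contractive under disjoint union, as
Wang and Shayevitz conjectured.
\end{abstract}

\tableofcontents

\section{Overview of Main Results}

Zero-error information theory attaches two basic rates to a graph. A channel
with confusion graph $H$ carries $\log\Theta(H)$ bits per use~\cite{Shannon},
and a source with confusion graph $G$ needs $\log\chif(G)$ bits per symbol, where
\[
 \Theta(H)=\lim_{n\to\infty}\alpha(H^n)^{1/n},\qquad
 \chif(G)=\lim_{n\to\infty}\bar\chi(G^n)^{1/n}.
\]
Here $\alpha$ is the independence number, $\bar\chi$ is the clique cover number,
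and products of graphs are strong products. Wang and Shayevitz~\cite{WS} joined
the two problems. Write $G\sq H$ if some map $V(G)\to V(H)$ sends non-adjacent
pairs to non-adjacent pairs. Their \emph{information ratio} is
\[
 \Ir(H/G)=\sup\{k/n : k\ge0,\ n\ge1,\ G^k\sq H^n\}.
\]

Their paper does not single out one theorem, so we take as its main theorem the
following group of results from its overview. Let $F,G,H$ be non-complete graphs;
a complete source has infinite ratio. First, there are the bounds
\begin{equation}\label{eq:bounds}
 \frac{\log\Theta(H)}{\log\chif(G)}\le\Ir(H/G)\le\frac{\log p(H)}{\log p(G)}
 \qquad\text{for } p\in\{\Theta,\vartheta,\chif,\gamma_f\},
\end{equation}
where $\vartheta$ is the Lov\'asz number and $\gamma_f$ is the regularized
minrank. Second, $\Ir(H/G)\Ir(G/H)\le1$. The graphs $G$ and $H$ are called
\emph{weakly equivalent} if this product is $1$, and \emph{equivalent} if both
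factors are $1$. Third, the strong product satisfies
\begin{align}
 \Ir(GH/F)&\ge\Ir(G/F)+\Ir(H/F),\label{eq:prod}\\
 \frac1{\Ir(F/GH)}&\le\frac1{\Ir(F/G)}+\frac1{\Ir(F/H)},\label{eq:rev}
\end{align}
with equality in both if some two of $F,G,H$ are weakly equivalent. Fourth, the
disjoint union satisfies the \emph{power inequality}
\begin{equation}\label{eq:power}
 \chif(F)^{\Ir(G+H/F)}\ge\chif(F)^{\Ir(G/F)}+\chif(F)^{\Ir(H/F)}.
\end{equation}
Fifth, the functions
\begin{align*}
 d(G,H)&=-\log\min\{\Ir(H/G),\Ir(G/H)\},\\
 d_w(G,H)&=-\log\bigl(\Ir(H/G)\Ir(G/H)\bigr)
\end{align*}
are metrics on the equivalence classes and on the weak equivalence classes,
respectively, and $d(GF,HF)\le d(G,H)$.

We prove all of these statements. Wang and Shayevitz suggest, as a heuristic,
that $\Ir(H/G)$ be viewed as a quotient of logarithmic sizes. With a weak enough
notion of size, it is exactly the least such quotient, and two minimizers can be
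written down (Lemma~\ref{lem:key}). Lower bounds come from inspecting a minimizer
and upper bounds from inserting a size. Identities come from using the
superadditive minimizer for one direction and the subadditive one for the other.
The only outside result we use, beyond the existence of the limits defining the
invariants, is the multiplicativity of $\vartheta$. It is needed only for the
case $p=\vartheta$ of~\eqref{eq:bounds}.

We do not revisit the implicit bound for vertex-transitive channels
\cite[Theorem~4.16]{WS}, or the examples of cores and critical graphs
in~\cite{WS}.

\subsubsection*{Related work}

Two routes to these results are known. The proofs in~\cite{WS} treat them one at
a time. They use an entropy estimate and an optimization for~\eqref{eq:power},
five chains of concatenation inequalities for the equality cases, and polynomial
representations for the minrank bound. Here these are replaced by the binomial
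theorem, one comparison of minimizers, and the pullback of a matrix. We also do
not need the expository convention of~\cite{WS} that the supremum is attained.

The second route is duality. Fritz~\cite{Fritz} used the Hahn--Banach theorem to
express regularized conversion rates as an infimum over \emph{additive}
monotones. Zuiddam~\cite{Zuiddam} applied Strassen's spectral
theorem~\cite{Strassen} to graphs, and noted that this characterizes the rate
studied in~\cite{WS}. These theorems are deeper than Lemma~\ref{lem:key}, and
their work lies in producing additive functions. Our point is that a
superadditive and a subadditive minimizer, which the definition supplies
directly, do the same job here.

The ingredients have precedents. Bounding a rate by a quotient of monotones is
standard in resource theories~\cite[Section~5.2]{CFS}, and the concatenation lemma
of~\cite{WS} is an instance. A smallest and a largest monotone appear as
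distillable entanglement and entanglement cost~\cite{HHH,DHR}, and as the
superadditive and subadditive entropies of Lieb and
Yngvason~\cite[Proposition~1]{LY}. The binomial expansion is the usual way to
prove Shannon's inequality $\Theta(G+H)\ge\Theta(G)+\Theta(H)$; see
Schrijver~\cite{Schrijver}, who likewise replaces duality by a direct argument.
What we contribute is the derivation of the whole theorem from these two
minimizers.

\subsubsection*{Notation}

Graphs are finite and simple, with at least one vertex. Non-adjacent vertices are
understood to be distinct, and logarithms are binary. We write $XY$ for the
strong product and $X+Y$ for the disjoint union. A positive integer $m$ also
denotes the edgeless graph on $m$ vertices, and $X^0=1$. The two operations are
commutative and associative, and the product distributes over the sum. The
relation $\sq$ is a preorder that both operations respect. From the definitions,
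\[
 m\sq X\iff m\le\alpha(X),\qquad X\sq m\iff\bar\chi(X)\le m .
\]
In particular $1\sq X$, so $X^k\sq X^n$ for $k\le n$. Also, $2\sq X$ exactly when
$X$ is non-complete. We put $1/\infty=0$.

\section{Two Extremal Sizes}

\begin{definition}
A \emph{size} is a real function $f$ on graphs such that $f(2)>0$,
\[
 X\sq Y\ \Longrightarrow\ f(X)\le f(Y),\qquad\text{and}\qquad
 f(X^n)=nf(X)\quad(n\ge0).
\]
It is \emph{superadditive} if always $f(XY)\ge f(X)+f(Y)$, and
\emph{subadditive} if the reverse inequality always holds.
\end{definition}

A size is positive on every non-complete graph, and a positive multiple of a size
is a size. For non-complete $F$, define
\begin{align*}
 \ell_F(X)&=\sup\{k/n:F^k\sq X^n\}=\Ir(X/F),\\
 u_F(X)&=\inf\{k/n:X^n\sq F^k\}=1/\Ir(F/X).
\end{align*}

\begin{lemma}[Two minimizers]\label{lem:key}
For non-complete $F$, the function $\ell_F$ is a superadditive size and $u_F$ is
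a subadditive size. For non-complete $G$ and any $H$,
\[
 \Ir(H/G)=\min_{f\text{ a size}}\frac{f(H)}{f(G)}.
\]
The minimum is attained by $\ell_G$, and also by $u_H$ if $H$ is non-complete.
\end{lemma}

\begin{proof}
For non-complete $X,Y$ we have $0<\Ir(Y/X)<\infty$. Indeed,
$X\sq2^{|V(X)|}\sq Y^{|V(X)|}$, while $X^k\sq Y^n$ forces $2^k\le|V(Y)|^n$. So
$\ell_F$ and $u_F$ are finite and positive on non-complete graphs. Both vanish on
complete graphs, and both are monotone by transitivity of $\sq$.

If $F^k\sq X^n$ and $F^{k'}\sq Y^{n'}$, then $F^{kn'+k'n}\sq(XY)^{nn'}$. Hence
$\ell_F$ is superadditive, and $\ell_F(X^m)\ge m\ell_F(X)$ for $m\ge1$. Equality
holds because $F^k\sq(X^m)^n$ implies $k/(mn)\le\ell_F(X)$. Reversing all
inequalities gives the claims for $u_F$.

For any size $f$, the relation $G^k\sq H^n$ gives $kf(G)\le nf(H)$. Thus
$\Ir(H/G)\le f(H)/f(G)$. The identity map shows $\ell_G(G)\ge1\ge u_H(H)$, which
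gives the opposite inequality for $f=\ell_G$ and for $f=u_H$.
\end{proof}

Applying the lemma to both $(G,H)$ and $(H,G)$ gives the following.

\begin{corollary}[Reciprocal inequality]\label{cor:range}
For non-complete $G,H$, the quotient $f(H)/f(G)$ has minimum $\Ir(H/G)$ and
maximum $1/\Ir(G/H)$ over all sizes $f$. Hence $\Ir(H/G)\Ir(G/H)\le1$. The graphs
are weakly equivalent if and only if the quotient does not depend on $f$, and
equivalent if and only if it is always $1$.
\end{corollary}

\section{Lower Bounds}

In this section we prove the lower bound in~\eqref{eq:bounds} and the three
inequalities \eqref{eq:prod}--\eqref{eq:power}.

\begin{theorem}[Separation bound]\label{thm:sep}
For non-complete $G$ and any $H$,
\[
 \Ir(H/G)\ge\frac{\log\Theta(H)}{\log\chif(G)}.
\]
\end{theorem}

\begin{proof}
Let $f$ be a minimizer of $f(H)/f(G)$, scaled so that $f(2)=1$. Apply $f$ to
\[
 2^{\lfloor\log\alpha(X^n)\rfloor}\sq X^n\sq2^{\lceil\log\bar\chi(X^n)\rceil},
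\]
divide by $n$, and let $n\to\infty$. This gives
$\log\Theta(X)\le f(X)\le\log\chif(X)$ for every $X$. Use the first inequality at
$H$ and the second at $G$.
\end{proof}

\begin{theorem}[Product and power inequalities]\label{thm:ineq}
Inequalities \eqref{eq:prod}, \eqref{eq:rev} and \eqref{eq:power} hold for
non-complete $F$ and any $G,H$.
\end{theorem}

\begin{proof}
Inequalities \eqref{eq:prod} and \eqref{eq:rev} say that $\ell_F$ is
superadditive and $u_F$ is subadditive.

For~\eqref{eq:power}, put $s(X)=\chif(F)^{\ell_F(X)}$. By Lemma~\ref{lem:key},
$s$ is monotone, $s(XY)\ge s(X)s(Y)$, and $s(X^n)=s(X)^n$. By
Theorem~\ref{thm:sep}, $s(m)\ge\Theta(m)=m$. Each term of the binomial expansion
of $(G+H)^n$ is an induced subgraph of it, so
\[
 s(G+H)^n\ge s\left(\binom ni G^iH^{n-i}\right)\ge\binom ni s(G)^is(H)^{n-i}
 \qquad(0\le i\le n).
\]
Summing over $i$ gives $(n+1)\,s(G+H)^n\ge(s(G)+s(H))^n$. Take $n$th roots and
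let $n\to\infty$.
\end{proof}

\section{Identities}

The next theorem contains Theorems 3.1, 7.26 and 7.27 of~\cite{WS}.

\begin{theorem}[Equality for products]\label{thm:eq}
Let $F,G,H$ be non-complete. If some two of them are weakly equivalent, then
\eqref{eq:prod} and \eqref{eq:rev} are equalities. In particular, taking $F=G$,
\begin{equation}\label{eq:id}
 \Ir(GH/G)=1+\Ir(H/G),\qquad \Ir(G/GH)=\frac{\Ir(G/H)}{1+\Ir(G/H)}.
\end{equation}
\end{theorem}

\begin{remark}
If $G$ or $H$ is complete, it can be dropped from the product, and
\eqref{eq:prod} and \eqref{eq:rev} are trivially equalities.
\end{remark}

\begin{proof}
Scale all sizes so that $f(F)=1$. Then $f(X)$ has minimum $\Ir(X/F)$ and maximum
$1/\Ir(F/X)$. By the symmetry between $G$ and $H$, we may assume that $H$ is
weakly equivalent to $F$ or to $G$. By Corollary~\ref{cor:range}, $f(H)$ is then
either a constant or a fixed positive multiple of $f(G)$. In both cases a size
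that minimizes (maximizes) $f(G)$ also minimizes (maximizes) $f(H)$.

By Lemma~\ref{lem:key}, $f(G)$ has a subadditive minimizer $g$, a multiple of
$u_G$, and a superadditive maximizer $h$, a multiple of $\ell_G$. Therefore
\begin{align*}
 \Ir(GH/F)&\le g(GH)\le g(G)+g(H)=\Ir(G/F)+\Ir(H/F),\\
 \frac1{\Ir(F/GH)}&\ge h(GH)\ge h(G)+h(H)=\frac1{\Ir(F/G)}+\frac1{\Ir(F/H)}.
\end{align*}
Theorem~\ref{thm:ineq} gives the opposite inequalities.
\end{proof}

\section{Upper Bounds}

We recall the two remaining invariants. The Lov\'asz number $\vartheta(X)$ is the
minimum of $\max_x\langle c,v_x\rangle^{-2}$ over unit vectors $c$ and
$(v_x)_{x\in V(X)}$ with $v_x\perp v_y$ for non-adjacent $x,y$. It satisfies
$\vartheta(XY)=\vartheta(X)\vartheta(Y)$ \cite[Theorem~7]{Lovasz}. Over a fixed
field, the minrank $\gamma(X)$ is the least rank of a matrix $(B_{xy})$ indexed by
$V(X)$ with nonzero diagonal entries and $B_{xy}=0$ for non-adjacent
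$x,y$~\cite{Haemers}. Its regularization is
$\gamma_f(X)=\lim_n\gamma(X^n)^{1/n}$.

\begin{theorem}[Upper bounds]\label{thm:upper}
For non-complete $G$, any $H$, and $p\in\{\Theta,\vartheta,\chif,\gamma_f\}$,
\[
 \Ir(H/G)\le\frac{\log p(H)}{\log p(G)}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:key}, it suffices to show that $\log p$ is a size. In each case
$p(2)=2$ and $p(X)=\lim_nq(X^n)^{1/n}$, where $q$ is $\alpha$, $\vartheta$,
$\bar\chi$ or $\gamma$, respectively. Hence $p(X^m)=p(X)^m$, and it remains to
check that $q$ is monotone.

For $\alpha$ and $\bar\chi$ this is transitivity of $\sq$. For the other two, let
$\phi$ witness $X\sq Y$. Admissible vectors $(v_y)$ and an admissible matrix
$(B_{yy'})$ for $Y$ pull back to admissible $(v_{\phi(x)})$ and
$(B_{\phi(x)\phi(x')})$ for $X$. This increases neither the maximum nor the rank.
\end{proof}

\begin{example}[Tight cases]
The bounds in~\eqref{eq:bounds} meet if $\Theta=\chif$ holds for $G$ or for $H$.
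In particular, $\Ir(2/F)=1/\log\chif(F)$ and $\Ir(F/2)=\log\Theta(F)$ for
non-complete $F$. Since $F+F=2F$, the identities~\eqref{eq:id} give two more
formulas of~\cite{WS}:
\[
 \Ir(F+F/F)=1+\frac1{\log\chif(F)},\qquad
 \Ir(F/F+F)=\frac{\log\Theta(F)}{1+\log\Theta(F)}.
\]
\end{example}

\section{Information Equivalence and its Properties}

In this section $G$ and $H$ are non-complete.

\begin{theorem}[Metric structure and contractivity]\label{thm:metric}
Equivalence and weak equivalence are equivalence relations, and $d$ and $d_w$ are
metrics on their respective classes. For every graph $F$,
\[
 d(GF,HF)\le d(G,H).
\]
\end{theorem}

\begin{proof}
Put $\delta(f)=\log f(H)-\log f(G)$. By Corollary~\ref{cor:range},
\[
 d(G,H)=\max_f|\delta(f)|,\qquad d_w(G,H)=\max_f\delta(f)-\min_f\delta(f).
\]
Both expressions are seminorms of $\delta$, so $d$ and $d_w$ are pseudometrics.
They vanish exactly on the equivalent and the weakly equivalent pairs,
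respectively. This proves the first sentence.

If $G^k\sq H^n$, then $(GF)^{\min\{k,n\}}\sq G^kF^n\sq(HF)^n$. Thus
\[
 \Ir(HF/GF)\ge\min\{\Ir(H/G),1\}\ge2^{-d(G,H)},
\]
where the last step uses $d(G,H)\ge0$. The same holds with $G$ and $H$ exchanged.
\end{proof}

\begin{remark}[Order and spectra]
By Lemma~\ref{lem:key}, $\Ir(H/G)\ge1$ if and only if $f(G)\le f(H)$ for all
sizes $f$. So the information order of~\cite{WS} is a pointwise order, and hence
a partial order on equivalence classes. Each of the families $\{\ell_F\}$ and
$\{u_F\}$ contains a minimizer for every pair. Either family therefore suffices
to test the order and both equivalences, and these tests are the
characterizations by channel and source spectra in~\cite[Section~7]{WS}.
\end{remark}

\section{Open Problems}

Problem 9.5 of~\cite{WS} asks whether $d$ is also contractive under disjoint
union. The answer is yes. This can be deduced from Zuiddam's duality
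theorem~\cite{Zuiddam}, but the binomial expansion gives a direct proof. We do not
address the other problems listed there.

\begin{proposition}[Contractivity under disjoint union]
For non-complete $G,H$ and any $F$, we have $d(G+F,H+F)\le d(G,H)$.
\end{proposition}

\begin{proof}
As in Theorem~\ref{thm:metric}, it suffices to show that $\Ir(H+F/G+F)\ge k/n$
whenever $G^k\sq H^n$ and $1\le k\le n$. Let $N$ be a multiple of $k$, and put
$M=nN/k+n$. For $0\le i\le N$ let $j=n\lceil i/k\rceil$. Then $G^i\sq H^j$ and
$N\le j+N-i\le M$, so
\[
 \binom{N}{N-i}G^iF^{N-i}\sq\binom{j+N-i}{N-i}H^jF^{N-i}
 \sq(H+F)^{j+N-i}\sq(H+F)^M .
\]
Summing over $i$ and using $2\sq H+F$, we get
\[
 (G+F)^N\sq(N+1)(H+F)^M\sq(H+F)^{M+\lceil\log(N+1)\rceil}.
\]
The ratio of the two exponents tends to $k/n$ as $N\to\infty$.
\end{proof}

\end{document}
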